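\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip{\it #1} -- }
\newcommand{\Res}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\od}{\mathrm o}
\newcommand{\ev}{\mathrm e}

\begin{document}
\begin{frontmatter}
\title{Real-space dynamical mean-field theory of trapped lattice
antiferromagnets at polylogarithmic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real-space dynamical mean-field theory for a harmonically trapped
three-dimensional Hubbard gas with an antiferromagnetic core of $N$ sites. We
prove that its self-consistent solution can be computed on all sites, with an
error below any prescribed power of $1/N$, from $O(\log^7N)$ impurity problems
and polylogarithmically many further operations. We assume an analytic
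impurity solver, and that the homogeneous theory has an ordinary continuous
N\'eel transition and no other instability. The same analysis shows that, at
the edge of the core, the local density approximation misses the order
parameter by exactly the order $N^{-1/9}$ and the slab approximation by
exactly the order $N^{-1/3}$. A closed formula attains the latter order of
accuracy from homogeneous data alone.
\end{abstract}
\end{frontmatter}

Ultracold fermions in optical lattices realize the Hubbard model with tunable
parameters, and its three-dimensional antiferromagnetic (AF) transition has now
been observed \cite{Shao}. In a trap, an ordered core coexists with a
paramagnetic shell. A quantitative theory must describe both regions and their
interface, for clouds of $10^5$ or more atoms.

Real-space dynamical mean-field theory (RDMFT) \cite{Georges,Helmes,Snoek} does
so at the price of one impurity problem per inequivalent site and one large
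matrix inversion per frequency. Bl\"umer and Gorelik \cite{BG} found that the
cheap alternative, the local density approximation (LDA), fails in the ordered
phase. They reached experimental sizes by replacing the spherical trap with a
cylindrical one and simulating a slab, which they tested numerically on smaller
systems; see also \cite{Gorelik}. A later gradient correction to the LDA works
in the normal phase but not in ordered ones \cite{Freericks}.

For the full equations, sparse methods accelerate the inversion \cite{Carrier},
and incomplete selected inversion makes it linear in the volume \cite{Etter}.
Sublinear cost has been achieved for static mean-field theories by evaluating a
few sites and interpolating, in coarse-grained density functional theory
\cite{SBO} and with tensor networks \cite{Fumega,Sun,Antao}. The latter reach a
billion sites, with a cost governed by ranks that are determined numerically.
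We know of no a priori bound for these methods in the presence of a phase
boundary. Rigorous approximation results for self-consistent electronic
structure \cite{ELu,TCO} assume a stable linearization. Uniform stability is
exactly what is lost here, since the edge of the core is critical. For DMFT
itself, existence of solutions has been proved with a perturbative solver
\cite{Cances}.

In this paper, we give an algorithm for the full three-dimensional equations
and prove that it converges at polylogarithmic cost, critical edge included.
We first state the assumptions and results. Then we construct an approximate
solution and prove a stability estimate that is uniform across the edge. This
yields the errors of the LDA and of the slab approximation and, finally, the
algorithm. The work is analytical; no simulations are reported.

\myparagraph{Model and methods}
We consider the Hubbard model on $\mathbb Z^3$ with nearest-neighbor hopping
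$t$, interaction $U$, temperature $T>0$, and local chemical potential
$\mu(x)=\bar\mu-V_0|x|^2$. As in \cite{BG}, order is collinear and a fixed
number $M$ of frequencies $\omega_n=(2n+1)\pi T>0$ is retained. The equations
are
\begin{equation}\label{dyson}
[G_\sigma(i\omega_n)]^{-1}_{xx'}
=t_{xx'}+[i\omega_n+\mu(x)-\Sigma_{x\sigma}(i\omega_n)]\,\delta_{xx'},
\qquad
\Delta_x=t^2\!\!\sum_{|y|=|y'|=1}\!\!G^{(x)}_{x+y,\,x+y'},
\qquad
u(x)=S(\Delta_x,\mu(x)).
\end{equation}
Here $G^{(x)}$ is the Green function with site $x$ removed, $\Delta_x$ is the
hybridization, and $S$ is the impurity solver. The real vector $u$ lists the
real and imaginary parts of the self-energies, the magnetization $m$, the
density, and the double occupancy. We write $u=u_\od+u_\ev$ for its odd and
even parts under spin exchange, which commutes with $S$. We use the maximum
norm in a basis adapted to this splitting.

We exchange the spin labels on one sublattice, so that $m$ becomes the
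staggered magnetization. Then (\ref{dyson}) reads
\begin{equation}\label{rdmft}
\Res(u,\mu)(x):=u(x)-\Phi\big((u(x+y),\mu(x+y))_{y\in\mathbb Z^3}\big)=0 .
\end{equation}
The map $\Phi$ does not depend on $x$, is invariant under the cubic point
group, and commutes with spin exchange. We impose (\ref{rdmft}) for all
$x\in\mathbb R^3$. The cosets $x+\mathbb Z^3$ decouple and describe different
positions of the trap center relative to the lattice.

For constant $u$ and $\mu$, write $F(u,\mu)=\Res(u,\mu)$. Let $u_*(\mu)$,
$\mu\le\bar\mu$, be a continuous branch of solutions of the homogeneous DMFT
equation $F=0$, with hybridization $\Delta_*(\mu)$ and
$\operatorname{Im}\Sigma\le\pi T/2$. (Causal solutions have
$\operatorname{Im}\Sigma\le0$.) The LDA is $u_*(\mu(x))$. The linearization of
$\Res$ at $u_*(\mu)$ is a convolution, whose Fourier transform we denote by
$\hat A(k;\mu)$. The N\'eel mode is at $k=0$. With $\av\mu=1+|\mu|$, we make
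two assumptions, neither of which involves $V_0$.

\smallskip\noindent
{\bf (S)} There are $r,C>0$ such that, for every real $\mu'\le\bar\mu$, $S$
extends holomorphically to $|\Delta-\Delta_*(\mu')|<r$,
$|\mu-\mu'|<r\av{\mu'}$, with $|S|\le C/\av{\mu'}$. Real and imaginary parts
are complexified separately.

\smallskip\noindent
{\bf (H)} There is $\mu_c<\bar\mu$ such that $u_*$ is paramagnetic for
$\mu\le\mu_c$ and has $m>0$ for $\mu>\mu_c$. The matrix $\hat A(k;\mu)$ is
invertible except at $(0,\mu_c)$. There, zero is an algebraically simple
eigenvalue, with an odd eigenvector $\varphi$ whose $m$ component is $1$. The
Landau coefficients $\alpha,\gamma,\kappa$ defined next are positive.
\smallskip

Put $v=\mu-\mu_c$ and $u_c=u_*(\mu_c)$. At $\mu_c$, symmetry splits $\hat A$
into blocks $\hat A_\ev(k)$ and
$\hat A_\od(k)=\hat A_\od(0)+A_2|k|^2+O(|k|^4)$. For $u=u_c+f+e$, with $f$ odd
and $e$ even, the leading Taylor terms are
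\[
F_\od=\hat A_\od(0)f+vB_1f+B_2(f,e)+B_3(f,f,f)+\dots,\qquad
F_\ev=\hat A_\ev(0)e+vB_4+B_5(f,f)+\dots
\]
Let $\ell\hat A_\od(0)=0$ with $\ell\varphi=1$, and put
$e_1=-\hat A_\ev(0)^{-1}B_4$ and
$e_2=-\hat A_\ev(0)^{-1}B_5(\varphi,\varphi)$. Then
\begin{equation}\label{landau}
\alpha=-\ell\,[B_1\varphi+B_2(\varphi,e_1)],\qquad
\gamma=\ell\,[B_3(\varphi,\varphi,\varphi)+B_2(\varphi,e_2)],\qquad
\kappa=\ell A_2\varphi .
\end{equation}

Condition (H) describes a nondegenerate, continuous, commensurate transition.
It can be tested by homogeneous DMFT calculations, but we do not prove it for
the parameters of \cite{BG}. It excludes the low temperatures at which the
doped system orders incommensurately \cite{Fus}.

Condition (S) holds for the exact solution of the impurity problem with
hybridization $\Delta$ at the retained frequencies $\pm\omega_n$ and zero
elsewhere. Indeed, its partition function and unnormalized correlators are
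polynomials in $\Delta$, whose coefficients are $2j$-point functions of the
isolated atom. This gives (S) on compact $\mu$ intervals, since the partition
function and the Green function do not vanish where $S$ is defined. As
$\operatorname{Re}\mu\to-\infty$ in a sector, atomic paths that are occupied at
all times are exponentially suppressed. The other paths have $j$ occupied
segments, of total length $l$, and their weight differs from that at $U=0$ by
at most $C\,l\,e^{l\operatorname{Re}\mu}$. Integration over the $j$ lengths
gives $O(|\mu|^{-j-1})$, and the difference vanishes for $j\le1$. Hence
$G=(i\omega_n+\mu-\Delta)^{-1}+O(|\mu|^{-3})$ and $\Sigma=O(|\mu|^{-1})$. The
same path estimate bounds the occupancies by $O(|\mu|^{-1})$.

\myparagraph{Results for the cubic lattice}
We let $V_0\to0$ with all other parameters fixed. The constants $C,c>0$ may
depend on those parameters and on the exponent $p$ below, but not on $V_0$. The
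core has radius $R=[(\bar\mu-\mu_c)/V_0]^{1/2}$ and contains
$N\simeq4\pi R^3/3$ sites. We set
\[
\delta=R^{-1/3},\qquad \Lambda=\ln R,\qquad
\Omega(x)=\delta^2+|v(x)|,\qquad w=\min(1,\Omega)^{1/2}.
\]

\begin{theorem}\label{main}
Assume (S) and (H). For large $R$, the equations (\ref{rdmft}) have a locally
unique solution $u$ with an AF core. For each $p\ge1$ and $R\ge R_0(p)$, the
algorithm given below takes the homogeneous DMFT data and returns a piecewise
polynomial representation of $u$ whose error is at most $R^{-p}$ at every site.
The entire self-consistent calculation uses $O(\Lambda^7)$ evaluations of $S$,
each to $O(\Lambda)$ digits, and $\Lambda^{O(1)}$ further operations.
\end{theorem}

The algorithm starts from an explicit profile. By the implicit function
theorem, there are unique analytic functions $\Xi(a,\mu)$ and $g(a,\mu)$ near
$(0,\mu_c)$ such that $F(\Xi,\mu)=g\varphi$ and $\Xi$ has magnetization $a$.
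Symmetry and (\ref{landau}) give
\[
\Xi_\od=a\,[\varphi+O(a^2+|v|)],\qquad
\Xi_\ev=u_c+ve_1+a^2e_2+\dots,\qquad
g=a\,(a^2-\nu(\mu))\,[\gamma+O(a^2+|v|)],
\]
where $\nu=\alpha v/\gamma+O(v^2)$ is analytic. The branch $u_*$ corresponds to
$a=\sqrt{\max(\nu,0)}$. Let $Y>0$ be the Hastings--McLeod solution \cite{HM} of
$Y''=Y(Y^2-s)$. It decays faster than any power as $s\to-\infty$, and
\begin{equation}\label{hm}
Y=\sqrt s\,[1+O(s^{-3})]\ \ (s\to\infty),\qquad
|Y^{(j)}|\le C_j(1+|s|)^{1/2-j},\qquad
3Y^2-s\ge c\,(1+|s|).
\end{equation}
These facts follow by rescaling from Proposition 2.1 and Lemma 2.2 of
\cite{GP}. Fix a small $v_1>0$ and a smooth cutoff $\xi(v)$ that equals $1$ for
$|v|\le v_1$ and $0$ for $|v|\ge2v_1$. Define
\begin{equation}\label{profile}
u^0=\xi\,\Xi(a,\mu)+(1-\xi)\,u_*(\mu),\qquad
a=\varepsilon\,Y\big(\nu(\mu)/\varepsilon^2\big),\qquad
\varepsilon=\big(4\kappa\alpha^2V_0^2R^2/\gamma^3\big)^{1/6}\propto\delta .
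\end{equation}

\begin{theorem}\label{rates}
Under (S) and (H), the solution satisfies, everywhere,
\begin{equation}\label{err}
|u_\od-u^0_\od|\le CR^{-2}w^{-3}\le CR^{-1},\qquad
|u_\ev-u^0_\ev|\le CR^{-2}w^{-2}\le CR^{-4/3}.
\end{equation}
Let $m^{\rm slab}$ belong to the corresponding solution for the cylindrical
potential $V_0(x_1^2+x_2^2)$, at infinite slab thickness. There is $c_s>0$ such
that, for $x_3=0$ and $|x|=R+O(1)$,
\[
m-m^{\rm LDA}=[Y(0)+o(1)]\,\varepsilon,\qquad
m^{\rm slab}-m=[c_s+o(1)]\,R^{-1}.
\]
\end{theorem}

The function $Y$ is known to describe the edge of a trapped Bose condensate
\cite{DPS,GP}, and the width $R^{1/3}$ is the mean-field case of the scaling
law for critical points in a gradient \cite{Platini}. What is added here is the
derivation from RDMFT with error bounds. Table~\ref{tab} compares the methods.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
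Method & Error in $m$ at the edge & Impurity problems\\
\hline
Site-by-site RDMFT & iteration error only & order $N$ per iteration\\
LDA & order $N^{-1/9}$ & homogeneous only\\
Slab \cite{BG} & order $N^{-1/3}$ & order $N^{2/3}$ per iteration\\
Formula (\ref{profile}) & $O(N^{-1/3})$ & homogeneous only\\
Theorem \ref{main} & any power of $1/N$ & $O(\log^7N)$ in total\\
\hline
\end{tabular}
\caption{Accuracy and cost under (S) and (H).}\label{tab}
\end{table}

\myparagraph{Locality and an approximate solution}
Fix a small $r_0>0$. We call complex data $(u_y,\mu_y)_{y\in\mathbb Z^3}$
\emph{admissible} if two conditions hold, with distances in $\mu_y$ measured
relative to $\av{\mu_y}$. First, the data lie within $r_0$ of real data with
$|u_y|\le\sup|u_*|$ and $\operatorname{Im}\Sigma_y\le\pi T/2$. Second, for
$|y|\le1/r_0$ they lie within $r_0$ of one homogeneous solution. We obtain
$\Phi^b$ and $\Res^b$ by restricting the Dyson equation to the box
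$|y|_\infty\le b$.

\begin{lemma}\label{local}
On admissible data, $\Phi$ is holomorphic, $|\Phi-\Phi^b|\le Ce^{-cb}$ for
large $b$, and
\[
|\partial_{y_1}\cdots\partial_{y_j}\Phi|
\le C_j\av{\mu_0}^{-1}e^{-c\max_i|y_i|},
\]
where $\partial_y$ is $\partial/\partial u_y$ or
$\av{\mu_y}\,\partial/\partial\mu_y$. The same derivative bounds hold for
$\Phi^b$.
\end{lemma}

\begin{proof}
For the real data, the anti-Hermitian part of $G^{-1}$ is at least $\pi T/2$.
Thus $\|G\|\le2/(\pi T)$, on any subset of the lattice. All terms of $G^{-1}$
other than $\mu$ are bounded, so $\|\av\mu G\|\le C$. By a Neumann series, this
bound survives the complex perturbation and conjugation with $e^{c|y-y'|}$ for
small $c$, as in the argument of Combes and Thomas \cite{CT}. Hence
$|G_{yy'}|\le C\av{\mu_y}^{-1}e^{-c|y-y'|}$.

Derivatives of $\Delta$ are sums of products of such entries along closed
chains through $y_1,\dots,y_j$. The resolvent identity shows that truncation
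changes $\Delta$ by $O(e^{-cb})$, and that $\Delta$ is within $O(r_0)$ of
$\Delta_*$. Now apply (S), Cauchy's estimates, and the chain rule.
\end{proof}

We use two consequences throughout. First,
\begin{equation}\label{slow}
w(x+y)^2\le w(x)^2+C\delta^3|y|\le w(x)^2(1+C\delta|y|),
\end{equation}
so powers of $w$ can be moved through the exponentially decaying kernels.
Second, there is a \emph{parity rule}. A derivative of $\Phi_\od$ with an even
number of odd directions vanishes for paramagnetic data, as does a derivative
of $\Phi_\ev$ with an odd number. If $|u_\od|\le Cw$, these derivatives
therefore gain a factor $w(x)$ in Lemma~\ref{local}. To see this for small
$w(x)$, scale $u_\od$ to zero, which preserves admissibility. For $w(x)\ge c$
there is nothing to prove.

The appropriate pointwise norms for fields and residuals are
\[
|\psi|_1=\frac{|\psi_\od|}{w}+\frac{|\psi_\ev|}{w^2},\qquad
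|f|_3=\frac{|f_\od|}{w^3}+\frac{|f_\ev|}{w^2}.
\]
Since $\ell(A_2\varphi/\kappa-\varphi)=0$, there is an odd vector $\varphi_1$
with $\hat A_\od(0)\varphi_1=\gamma(A_2\varphi/\kappa-\varphi)$. Put
\[
q=\varepsilon^3Y''(\nu/\varepsilon^2)=a(a^2-\nu),\qquad
u^1=u^0+\xi q\varphi_1,\qquad \Gamma=\delta^3/w^2\le\delta\le w .
\]

\begin{lemma}\label{resid}
$|\Res(u^1,\mu)|_3\le C\Gamma^2$ and $|u^1-u^0|_1\le C\Gamma^2$.
\end{lemma}

\begin{proof}
For $|v|\ge v_1$, (S), (H) and the implicit function theorem give
$|d^ju_*/d\mu^j|\le C_j\av\mu^{-j}$. Together with (\ref{hm}), this yields
$q=O(w\Gamma^2)$ on the support of $\xi$ and, for $1\le j\le4$,
\[
|\nabla^ju^1_\od|\le Cw\Gamma^j,\qquad
|\nabla^ju^1_\ev|+|\nabla^j\mu|/\av\mu\le Cw^2\Gamma^j .
\]
Let $\Psi(\tau)=\Phi\big((u^1(x+\tau y),\mu(x+\tau y))_y\big)$. Inversion
symmetry makes $\Psi$ even in $\tau$. The parity rule gives
$\Psi_\od^{(j)}=O(w\Gamma^j)$ and $\Psi_\ev^{(j)}=O(w^2\Gamma^j)$. Taylor's
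formula then shows
\[
\Res_\ev=F_\ev(u^1,\mu)+O(w^2\Gamma^2),\qquad
\Res_\od=F_\od(u^1,\mu)-\tfrac12\Psi_\od''(0)+O(w\Gamma^4).
\]
If $|v|\ge v_1$, then $w\ge c$ and $u^1-u_*=O(\delta^6)$ by (\ref{hm}). All
terms are then $O(\Gamma^2)$, as required.

If $|v|\le v_1$, then $F_\ev=O(wq)=O(w^2\Gamma^2)$. Up to errors
$O(w^3\Gamma^2)$, we also have
\[
F_\od=\gamma q\varphi+q\hat A_\od(0)\varphi_1,\qquad
\tfrac12\Psi''_\od(0)=A_2\varphi\,\nabla^2a,\qquad
\nabla^2a=(\gamma/\kappa)\,q .
\]
In the second relation we used cubic symmetry; every other term of the chain
rule has an extra factor $w^2$ by parity. The third follows from
$\nabla^2a=\varepsilon^{-3}Y''|\nabla\nu|^2+\varepsilon^{-1}Y'\nabla^2\nu$,
with $\kappa|\nabla\nu|^2=\gamma\varepsilon^6[1+O(w^2)]$ and
$\nabla^2\nu=O(\delta^6)$. The terms proportional to $q$ cancel by the choice
of $\varphi_1$.
\end{proof}

\myparagraph{Stability across the edge of the core}
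We work on any one coset of $\mathbb Z^3$. Let $\theta$ be a bounded real
function with Lipschitz constant at most $c_0\delta$. For a field $f$ and a
perturbation $\zeta$ of the chemical potential, define
\[
\|f\|_{j,\theta}=\sup e^\theta|f|_j\quad(j=1,3),\qquad
\|\zeta\|_\theta=\sup e^\theta|\zeta|/\Omega .
\]
Let $A$ be the linearization of $\Res(\cdot,\mu)$ at $u^1$.

\begin{lemma}\label{linear}
For small $c_0$ and large $R$, the operator $A$ is invertible on bounded
fields, and $\|\psi\|_{1,\theta}\le C\|A\psi\|_{3,\theta}$. The constant is
independent of $R$, $\theta$, and the coset.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, the rows of $1-A$ tend to zero at infinity, so $1-A$ is
compact. By the Fredholm alternative it suffices to prove the inequality, and
we may take $\psi$ real. We argue by contradiction, in the manner of the
limit-operator method \cite{RRS}.

Suppose that $R_n\to\infty$, $\|\psi_n\|_{1,\theta_n}=1$ and
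$\|A\psi_n\|_{3,\theta_n}\to0$. After a normalization, there are points $x_n$
with $\theta_n(x_n)=0$ and $|\psi_n(x_n)|_1\ge1/2$. Put $w_n=w(x_n)$. We pass
to subsequences freely and often omit the index $n$.

\emph{Step 1: points away from the edge.}
If $w_n\ge c$, then $\mu(x_n)\to\mu_\infty\ne\mu_c$, and $\psi_n(x_n+\cdot)$
converges pointwise to a nonzero bounded field. By dominated convergence, this
field is annihilated by the convolution with symbol $\hat A(k;\mu_\infty)$,
read as $1$ if $\mu_\infty=-\infty$. The symbol is analytic and invertible, so
its inverse has a summable kernel. This is a contradiction. Hence $w_n\to0$.

\emph{Step 2: a gradient bound.}
Let $A_\od$ and $A_\ev$ be the convolutions with the critical symbols. By
parity, the kernel of $A-A_\od\oplus A_\ev$ is $O(w^2)$ in the diagonal blocks
and $O(w)$ in the others. Therefore
\begin{equation}\label{crit}
|A_\od\psi_\od|\le Cw^3e^{-\theta},\qquad
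|A_\ev\psi_\ev|\le Cw^2e^{-\theta}.
\end{equation}
The function $d(k)=\pm\det\hat A_\od(k)$ is real, and analytic in a strip. By
(H), the sign can be chosen so that $d(k)\ge c|k|^2$ on the Brillouin zone.
Hence $\operatorname{Re}d(k+ik')\ge c|k|^2-C|k'|^2$ for small real $k'$.

Let $0<\lambda\le1$, and let $H_\tau$ be the kernel of $e^{-\tau d}$. In its
Fourier integral, shift the contour along $y$ by
$|k'|=c_1[\lambda+(1+\tau)^{-1/2}]$, with $c_1$ small. For a nearest-neighbor
difference $\nabla$, this gives
\[
|\nabla H_\tau(y)|\le C(1+\tau)^{-3/2}\big[\lambda+(1+\tau)^{-1/2}\big]\,
e^{\lambda^2\tau/2-|k'||y|}.
\]
Summing over $y$ and integrating over $\tau$, we find for the kernel
$K_\lambda=\int_0^\infty e^{-\lambda^2\tau}H_\tau\,d\tau$ of
$(d+\lambda^2)^{-1}$ that
\[
\sum_y|\nabla K_\lambda(y)|\,e^{c_1\lambda|y|}\le C/\lambda .
\]
Cramer's rule gives
$\psi_\od=K_\lambda*[\pm(\operatorname{adj}A_\od)A_\od\psi_\od+\lambda^2\psi_\od]$,
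where the adjugate has an exponentially decaying kernel. At a given $x$, take
$\lambda=w(x)$, and let $c_0\le c_1/2$. Then (\ref{slow}) and (\ref{crit})
yield
\begin{equation}\label{grad}
|\nabla\psi_\od(x)|\le Cw(x)^2e^{-\theta(x)} .
\end{equation}

\emph{Step 3: the limit equation.}
Use the variable $z=w_n(x-x_n)$. On bounded sets of $z$, the functions
$\psi_\od/w_n$, $a/w_n$ and $v/w_n^2$ are uniformly bounded and Lipschitz, by
(\ref{hm}), (\ref{slow}) and (\ref{grad}). They therefore converge locally
uniformly. By (\ref{crit}), the first limit lies in the kernel of
$\hat A_\od(0)$. We call the limits $\chi(z)\varphi$, $\hat a(z)$ and
$\hat v(z)$, and put $\hat\delta=\lim\delta/w_n$. Also
$(u^1_\ev-u_c)/w_n^2\to\hat ve_1+\hat a^2e_2$.

On such sequences, an exponentially decaying kernel acts in the limit as its
sum over $y$. These sums are the Taylor coefficients of $F$. The even equation
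thus gives $A_\ev\psi_\ev/w_n^2\to-2\hat a\chi B_5(\varphi,\varphi)$. Since
$A_\ev^{-1}$ has an exponentially decaying kernel,
$\psi_\ev/w_n^2\to2\hat a\chi e_2$. Inserting this in the odd equation and
using (\ref{landau}), we obtain
\[
\ell A_\od\psi_\od/w_n^3\to-W\chi,\qquad W=3\gamma\hat a^2-\alpha\hat v .
\]
Multiply by a smooth compactly supported function of $z$, form the Riemann sum,
and move $A_\od$ onto the test function. In its Taylor expansion, order zero
vanishes because $\ell\hat A_\od(0)=0$, and order one by inversion symmetry.
Order two gives $-\kappa\nabla^2$, and the remainder tends to zero. Thus
\begin{equation}\label{limit}
-\kappa\nabla^2\chi+W\chi=0 .
\end{equation}
This holds weakly, and hence classically because $W$ is locally Lipschitz.

\emph{Step 4: the limit vanishes.}
By (\ref{hm}), $W\ge c(\hat\delta^2+|\hat v|)$. If $\hat\delta=0$, then
$|\hat v|\equiv1$, because $v/w_n^2$ has Lipschitz constant
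$O(\delta^3/w_n^3)$ in $z$. In either case $W_0=\inf W$ is positive and at
least $c\hat\delta^2$. The function $\sum_j\cosh(z_j\sqrt{W_0/\kappa})$ is a
supersolution of (\ref{limit}). For small $c_0$ it grows faster than $\chi$,
since $|\chi|\le C(1+|z|)^{1/2}e^{c_0\hat\delta|z|}$. By the maximum principle,
every positive multiple of it bounds $|\chi|$. Hence $\chi=0$, and
$|\psi_n(x_n)|_1\to0$ by Step 3. This is the desired contradiction.
\end{proof}

The nonlinear terms are bounded in the same norms. Near $(u^1,\mu)$, the parity
rule shows that a second derivative of $\Phi_\od$, applied to two increments of
unit norm, is $O(w^3)$. Two odd increments give $w\cdot w\cdot w$, and any
other pair gives at most $w\cdot w^2$. A potential increment counts as even,
since $\Omega/\av\mu\le Cw^2$. For $\Phi_\ev$ the bound is $O(w^2)$. Likewise,
$\|\partial_\mu\Res\,\zeta\|_{3,\theta}\le C\|\zeta\|_\theta$. In the bilinear
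bounds, either increment may carry the weight $e^\theta$.

Consequently, there are $r_1,r_2>0$, independent of $R$, with the following
property. If $u',u''$ lie in the ball
$\mathcal B=\{\|\cdot-u^1\|_{1,0}\le r_1\}$ and
$\|\zeta'\|_0,\|\zeta''\|_0\le r_2$, then
\begin{equation}\label{stab}
\|u'-u''\|_{1,\theta}\le
C\,\|\Res(u',\mu+\zeta')-\Res(u'',\mu+\zeta'')\|_{3,\theta}
+C\,\|\zeta'-\zeta''\|_\theta .
\end{equation}
Indeed, the difference of the residuals equals $A(u'-u'')$ up to
$Cr_1\|u'-u''\|_{1,\theta}+C\|\zeta'-\zeta''\|_\theta$, and
Lemma~\ref{linear} absorbs the first of these terms.

By the same estimate and Lemma~\ref{resid}, the map
$u'\mapsto u'-A^{-1}\Res(u',\mu+\zeta)$ is a contraction of $\mathcal B$ for
small $r_2$ and large $R$. Its unique fixed point $u[\zeta]$ solves the RDMFT
equations and depends holomorphically on $\zeta$. The solution in
Theorems~\ref{main} and \ref{rates} is the real field $u=u[0]$.

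\begin{lemma}\label{near}
Let $\eta=R^{-2p-1}$ and $L=K\Lambda/\delta$, with $K=K(p)$ large. Let
$\|\zeta\|_0\le r_2$. Suppose that an admissible field $\tilde u$ solves the
RDMFT equations for a potential that equals $\mu+\zeta$ on $|x-x_0|\le2L$, and
that $|\tilde u-u^1|_1\le r_1$ on this ball. Then
$|\tilde u(x_0)-u[\zeta](x_0)|\le\eta$.
\end{lemma}

\begin{proof}
Let $u'$ equal $\tilde u$ in the ball and $u^1$ outside. By Lemma~\ref{local},
$\Res(u',\mu+\zeta)$ is $O(e^{-cL})$ for $|x-x_0|\le L$ and $O(1)$ elsewhere.
Apply (\ref{stab}) with $\theta=c_0\delta\max(L-|x-x_0|,0)$. Since
$w^{-3}\le R$, the difference at $x_0$ is at most $CR^{1-c_0K}$.
\end{proof}

To verify the hypothesis of this lemma, we note that $u^1$ depends on $x$ only
through $\mu$. By (\ref{hm}) and the bounds on $u_*$,
\begin{equation}\label{dmu}
|du^1/d\mu|_1\le C/\Omega .
\end{equation}

\myparagraph{Accuracy of the LDA and of the slab approximation}
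We now prove Theorem~\ref{rates}. By (\ref{slow}), the weight
$\theta=2\ln(K'\delta^2+w^2)$ is allowed if the constant $K'$ is large.
Lemma~\ref{resid} gives $\|\Res(u^1,\mu)\|_{3,\theta}\le C\delta^6$. Hence
(\ref{stab}) yields $|u-u^1|_1\le C\delta^6/w^4$, which proves (\ref{err}). For
$|x|=R+O(1)$ we have $\nu/\varepsilon^2=O(\delta)$ and
$m^{\rm LDA}=O(R^{-1/2})$. This proves the statement about the LDA.

The construction above also applies to the cylindrical potential and to fields
independent of $x_3$. The value of $\varepsilon$ is the same, $\nabla^2\nu$
entered only an error term, and $1-A$ is compact on these fields. This defines
the slab solution, which satisfies the analogue of (\ref{err}).

Fix an edge site $x_0$ in the central plane. Put $\zeta(x)=V_0x_3^2$ for
$|x-x_0|\le2L$, and $\zeta=0$ otherwise. Then
$\|\zeta\|_0=O(\Lambda^2\delta^2)$. By (\ref{dmu}) and Lemma~\ref{near}, the
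slab solution at $x_0$ equals $u[\zeta](x_0)$ up to $\eta$.

For $\theta=-c_0\delta\min(|x-x_0|,2L)$ we have
$\|\zeta\|_\theta\le C\delta^2$. Thus $\psi=(u[\zeta]-u)/\delta^2$ is bounded
in $\|\cdot\|_{1,\theta}$. By the bilinear bounds,
$A\psi+\partial_\mu\Res\,\zeta/\delta^2\to0$ in $\|\cdot\|_{3,\theta}$. Steps 2
and 3 of Lemma~\ref{linear} now apply with $\hat\delta=1$ and the source
$\hat\zeta=\lim\zeta/\delta^4=(\bar\mu-\mu_c)z_3^2$. The even limit becomes
$2\hat a\chi e_2+\hat\zeta e_1$, and (\ref{limit}) becomes
\[
-\kappa\nabla^2\chi+W\chi=\alpha\,\hat a\,\hat\zeta .
\]
The right-hand side is nonnegative and not identically zero. The comparison in
Step 4 shows that $\chi$ is unique and nonnegative, and the strong maximum
principle gives $\chi(0)>0$. Different edge sites lead to the same equation, up
to a rotation about the $z_3$ axis. Hence
$m^{\rm slab}-m=\delta^3[\chi(0)+o(1)]$, and $c_s=\chi(0)$. \qed

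\myparagraph{Polylogarithmic algorithm for three dimensions}
The algorithm rests on the fact that the solution is analytic in the position,
up to an error $\eta$, on large regions that are thin only in the radial
direction.

\begin{lemma}\label{analytic}
Let $x_0\in\mathbb R^3$ and $h'=c'/\Lambda$, with $c'$ small. On the complex
set
\[
|x-x_0|<h'(R+|x_0|),\qquad |\mu(x)-\mu(x_0)|<h'\,\Omega(x_0)
\]
there is a holomorphic function $\mathcal U$ with
$|\mathcal U-u_*(\mu(x_0))|\le C(c'+\delta)$. At real points, $\mathcal U$ is
real and $|\mathcal U-u|\le\eta$.
\end{lemma}

\begin{proof}
On the coset of $x_0$, define for $|y|\le2L$
\[
\zeta_x(x_0+y)=\mu(x+y)-\mu(x_0+y)=\mu(x)-\mu(x_0)-2V_0\,(x-x_0)\cdot y,
\]
and put $\zeta_x=0$ elsewhere. For these $y$ we have
\[
\Omega(x_0+y)\ge c\,\delta^2(1+|x_0|/R),\qquad
|\mu(x_0+y)-\mu(x_0)|\le C\Lambda\delta^2(1+|x_0|/R),
\]
and hence $\Omega(x_0)\le C\Lambda\,\Omega(x_0+y)$. Also
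$V_0|x-x_0||y|\le Ch'\Lambda\delta^2(1+|x_0|/R)$. Therefore
$\|\zeta_x\|_0\le Cc'$.

Put $\mathcal U(x)=u[\zeta_x](x_0)$. This function is holomorphic, and its
bound follows from (\ref{stab}) and $u-u_*=O(\delta)$. For real $x$, apply
Lemma~\ref{near} to $\tilde u(x_0+y)=u(x+y)$. Its hypothesis holds by
(\ref{err}) and (\ref{dmu}).
\end{proof}

We use a mesh that is geometrically graded toward the edge, as in $hp$ finite
elements \cite{GB}. Let $h=c''/\Lambda$. A cell $Q$ with center $x_Q$ is the
image of $[-1,1]^3$ under the following chart $z\mapsto x$. If $|x_Q|\le R/2$,
then $x=x_Q+hRz$. Otherwise, take spherical coordinates in which $x_Q$ has
latitude and longitude zero. The two angles are $hz_2$ and $hz_3$, and the
radius is
\[
|x_Q|+hz_1R^2\,\Omega(x_Q)/|x_Q| .
\]
We cover space by such cells with bounded overlap, using $O(h^{-3})$ central
cells and $O(h^{-2})$ cells per spherical shell. Cells with
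$|x_Q|\le CR\eta^{-1/2}$ are called \emph{active}. The number of active shells
is $O(h^{-1}\int d\mu/\Omega)=O(\Lambda/h)$. Thus there are $O(\Lambda^4)$
active cells.

Take the box size $b$ and the degree $J$ to be large constant multiples of
$\Lambda$. Two cells are \emph{neighbors} if their maximum-norm distance is at
most $b$. Let $Q[\rho]$ be the image of the complex polydisc $|z_i|\le\rho$.
All cells have widths at least $cR^{1/3}/\Lambda\gg b$, and the chart changes
between neighbors have bounded derivatives. So there is a constant $\rho$,
independent of $c''$, such that $Q[\rho]$ contains $Q'[2]$ for every neighbor
$Q'$, as well as $Q[2]+y$ for $|y|_\infty\le b$. The \emph{nodes} of a cell are
its $J^3$ tensor-product Chebyshev points.

The unknowns are real polynomials
$P_Q=u_*(\mu(x_Q))+\sum_{\mathbf j}c_{Q\mathbf j}z^{\mathbf j}$, of degree less
than $J$ in each variable. On inactive cells we put $P_Q=0$. A family $(P_Q)$
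is \emph{feasible} if
\begin{equation}\label{feas}
\sum_{\mathbf j}|c_{Q\mathbf j}|\,\rho^{|\mathbf j|}\le r_0/4
\qquad\text{and}\qquad
|P_Q-P_{Q'}|\le4\eta\ \text{ at the nodes of each neighbor $Q'$ of $Q$}.
\end{equation}
Assigning each point to one cell that contains it defines a field $P$. The
\emph{defect} $\operatorname{def}(P)$ is the maximum of $|\Res^b(P_Q,\mu)|_3$
over the nodes of all active cells $Q$.

\begin{lemma}\label{sample}
(a) Every feasible family satisfies
$\|\Res(P,\mu)\|_{3,0}\le C\Lambda\,[\operatorname{def}(P)+R\eta]$ on every
coset. Moreover, $|P_Q-P|\le C\Lambda\eta$ within maximum-norm distance $b$ of
$Q$.

(b) For small $c''$, there is a feasible family $P^*$ with
$|P_Q^*-u|\le2\eta$ at the real points of $Q[\rho]$ and
$\operatorname{def}(P^*)\le CR\eta$.
\end{lemma}

\begin{proof}
(a) The Lebesgue constant of the nodes is $O(\log^3J)\le C\Lambda$. A
uniformly bounded holomorphic function on $Q[2]$ differs on $Q$ from its Taylor
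polynomial by $O(2^{-J})\le\eta$. Its maximum on $Q$ is therefore at most
$C\Lambda$ times the sum of $\eta$ and its maximum over the nodes.

By (\ref{feas}) and Lemma~\ref{local}, this applies to both parity components
of $\Res^b(P_Q,\mu)$ on $Q$, and to $P_Q-P_{Q'}$ on $Q'$. The latter gives the
bound on $P_Q-P$. By Lemma~\ref{local} again, $\Res(P,\mu)$ and
$\Res^b(P_Q,\mu)$ then differ on $Q$ by $O(\Lambda\eta)$. On inactive cells,
(S) gives $|\Res(P,\mu)|\le\eta$. It remains to note that $w$ varies by a
bounded factor on each cell and that $w^{-3}\le R$.

(b) For $c''$ small compared with $c'$, Lemma~\ref{analytic} applies on
$Q[2\rho]$. Let $P_Q^*$ be the Taylor polynomial of $\mathcal U$ in $z$.
Cauchy's estimates bound its weighted coefficient sum by
$8C(c'+\delta)\le r_0/4$, and its truncation error on $Q[\rho]$ by $\eta$. For
inactive $Q$, (S) gives $|u|\le\eta$ at the real points of $Q[\rho]$. The
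matching conditions follow. The bound on the defect follows from
$\Res(u,\mu)=0$ and Lemma~\ref{local}.
\end{proof}

Part (a) does not use the stability assumed in (H). Whenever a run ends with a
small defect, it certifies a small residual of the untruncated RDMFT equations
on every site.

The algorithm is a Newton iteration with a trust region. Start from
$P_Q^0=u^0$ and $\vartheta_0=\delta$, and repeat the following steps while
$\vartheta_i\ge R^{-p}$.
\begin{enumerate}
\item At every node $x$ of every active cell $Q$, evaluate $P_Q^i$ on the box
$\{x+y: y\in\mathbb Z^3,\ |y|_\infty\le b\}$. Solve the Dyson equation on this
box and the impurity problem at its center. This gives $\Res^b(P_Q^i,\mu)(x)$
and, with the derivative of $S$, its linearization.
\item Among the feasible families with $|P_Q-P_Q^i|_1\le\vartheta_i$ on all
these boxes, choose $P^{i+1}$ to minimize the linearized defect. This is a
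linear program.
\item Put $\vartheta_{i+1}=\vartheta_i^{3/2}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness in $\mathcal B$ were shown above, and (\ref{err})
gives $m>0$ in the core. We show by induction that
$|P^i-u|_1\le\vartheta_i/2$ everywhere, and that
$|P_Q^i-u|_1\le\vartheta_i/2$ on the boxes of $Q$. For $i=0$ this follows from
$|u^0-u|_1\le C\delta^2$.

In every step that is executed, $R\eta\le\vartheta_i^2$. The family $P^*$
therefore satisfies the constraints of the linear program. Within the trust
region, the bilinear bounds show that the true and linearized defects differ by
at most $C\vartheta_i^2$. Comparison with $P^*$ gives
$\operatorname{def}(P^{i+1})\le C\vartheta_i^2$.

At the nodes, $|P_Q^{i+1}-P_Q^*|_1\le2\vartheta_i$. Both are polynomials, so
their difference is $O(\Lambda\vartheta_i)$ on the whole cell. Hence
$P^{i+1}\in\mathcal B$ on every coset. Now (\ref{stab}) and
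Lemma~\ref{sample}(a) give
\[
\|P^{i+1}-u\|_{1,0}\le C\Lambda\vartheta_i^2\le\vartheta_{i+1}/4
\]
for large $R$. The second statement of Lemma~\ref{sample}(a) transfers this
bound to $P_Q^{i+1}$ on the boxes and completes the induction.

Since $\vartheta_i=R^{-(3/2)^i/3}$, the loop stops after $O(1+\log p)$ steps,
with an error below $R^{-p}$. Each step treats $O(\Lambda^4J^3)=O(\Lambda^7)$
nodes. At each node it inverts matrices of dimension $O(\Lambda^3)$ and calls
the solver a bounded number of times, with the derivative of $S$ taken from
difference quotients. Errors of size $\eta$ in the residual and in its
linearization add only $O(R\eta)$ to the defect, so $O(\Lambda)$ digits
suffice. The linear program has size $\Lambda^{O(1)}$ and can be solved in
polynomial time \cite{Khachiyan}. The functions $u_*$, $\Xi$, $\nu$ and $Y$ are
independent of $R$ and are needed only at $\Lambda^{O(1)}$ points.
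\end{proof}

The proof also covers clouds without a transition, provided $\hat A$ is
invertible throughout. One takes $R=V_0^{-1/2}$, $w=1$, $\Omega=\av\mu$ and
$u^0=u^1=u_*$, and only Step 1 of Lemma~\ref{linear} is needed. For the exact
solver and $t\le t_0(U,T,M,\bar\mu)$, this case requires no assumption. There
$\Delta$ and its derivatives are $O(t^2)$, so a contraction about the atomic
solution provides $u_*$, with $\hat A=1+O(t^2)$.

\medskip
In conclusion, under (S) and (H) the full three-dimensional RDMFT equations of
a trapped antiferromagnet can be solved to any inverse-polynomial accuracy at
polylogarithmic cost. The slab approximation needs a number of impurity
problems of order $N^{2/3}$ and overestimates the order at the edge by an
amount of order $N^{-1/3}$. An error of at most that order is already achieved
by formula (\ref{profile}).

Three limitations should be kept in mind. For ordered clouds, (H) remains an
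input from the homogeneous phase diagram. The bounds are asymptotic, with
constants that we have not estimated, so we claim no speedup at a particular
cloud size. Finally, the cost is counted in precise solver calls. This suits
deterministic solvers, such as the complete enumeration of Hirsch--Fye fields
used in \cite{Gorelik}; with stochastic sampling, the time per call grows with
the required precision.

\begin{thebibliography}{99}
\bibitem{Shao} H.-J. Shao et al., Nature 632 (2024) 267.
\bibitem{Georges} A. Georges, G. Kotliar, W. Krauth, M. J. Rozenberg,
Rev. Mod. Phys. 68 (1996) 13.
\bibitem{Helmes} R. W. Helmes, T. A. Costi, A. Rosch,
Phys. Rev. Lett. 100 (2008) 056403.
\bibitem{Snoek} M. Snoek, I. Titvinidze, C. T\H oke, K. Byczuk, W. Hofstetter,
New J. Phys. 10 (2008) 093008.
\bibitem{BG} N. Bl\"umer, E. V. Gorelik, arXiv:1006.2716.
\bibitem{Gorelik} E. V. Gorelik, I. Titvinidze, W. Hofstetter, M. Snoek,
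N. Bl\"umer, arXiv:1004.4857.
\bibitem{Freericks} J. K. Freericks, S. Han, K. Mikelsons,
H. R. Krishnamurthy, arXiv:1606.00512.
\bibitem{Carrier} P. Carrier, J. M. Tang, Y. Saad, J. K. Freericks,
arXiv:1102.3137.
\bibitem{Etter} S. Etter, arXiv:2001.06211.
\bibitem{SBO} P. Suryanarayana, K. Bhattacharya, M. Ortiz, arXiv:1208.1589.
\bibitem{Fumega} A. O. Fumega, M. Niedermeier, J. L. Lado, arXiv:2409.18898.
\bibitem{Sun} Y. Sun, M. Niedermeier, T. V. C. Ant\~ao, A. O. Fumega,
J. L. Lado, arXiv:2503.04373.
\bibitem{Antao} T. V. C. Ant\~ao, A. Moustaj, Y. Sun, J. L. Lado,
arXiv:2607.00991.
\bibitem{ELu} W. E, J. Lu, The Kohn--Sham equation for deformed crystals,
Mem. Amer. Math. Soc. 221 (2013).
\bibitem{TCO} J. Thomas, H. Chen, C. Ortner, arXiv:2106.12572.
\bibitem{Cances} \'E. Canc\`es, A. Kirsch, S. Perrin-Roussel,
arXiv:2406.03384.
\bibitem{Fus} D. R. Fus et al., arXiv:2409.04308.
\bibitem{HM} S. P. Hastings, J. B. McLeod,
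Arch. Ration. Mech. Anal. 73 (1980) 31.
\bibitem{GP} C. Gallo, D. Pelinovsky, arXiv:0911.3913.
\bibitem{DPS} F. Dalfovo, L. Pitaevskii, S. Stringari,
Phys. Rev. A 54 (1996) 4213.
\bibitem{Platini} T. Platini, D. Karevski, L. Turban, arXiv:cond-mat/0611213.
\bibitem{CT} J. M. Combes, L. Thomas, Commun. Math. Phys. 34 (1973) 251.
\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, Limit Operators and Their
Applications in Operator Theory, Birkh\"auser, 2004.
\bibitem{GB} W. Gui, I. Babu\v ska, Numer. Math. 49 (1986) 577, 613.
\bibitem{Khachiyan} L. G. Khachiyan, Soviet Math. Dokl. 20 (1979) 191.
\end{thebibliography}
\end{document}
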